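\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[scale=0.75]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\LARGE Uniqueness in anisotropic fractional elasticity\\ from two frequencies
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that partial exterior Dirichlet-to-Neumann data at two frequencies determine the density-normalized stiffness tensor in the fractional elasticity equation of Covi, de Hoop and Salo. The tensor is fully anisotropic and only bounded and measurable. Apart from the ellipticity of the operator, no structure or genericity is assumed in the body. One real frequency does not suffice. Under a mild additional condition, stiffness and density are determined separately, which in three dimensions gives all $21$ elastic moduli and the density. The results extend to arbitrary measurable interaction laws inside the body. The proof uses neither a Liouville reduction nor the Runge approximation property. It shows instead that the fields which cannot be approximated have density zero in phase space. We also prove uniqueness from static data for the related operator of fractional gradient elasticity.

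\tableofcontents

\section{Introduction}

Fix $n\ge2$, $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$ with exterior $\Omega_e=\R^n\setminus\overline\Omega$. Covi, de Hoop and Salo \cite{CdHS} attached to a stiffness tensor $C$ the fractional elasticity operator
\begin{equation}\label{operator}
\mathbf E^su=(\nabla\cdot)^s\big(C^{1/2}(x):C^{1/2}(y)(\nabla^su+\nabla^su^T)\big),
\end{equation}
which is built from the two-point gradient and divergence of \cite{DGLZ}. They showed that static exterior data determine $C$ if it is isotropic, H\"older continuous and has a fixed Poisson ratio. This recovers one scalar function, whereas a three-dimensional stiffness tensor has $21$ components. Here we recover all of them, together with the mass density $\rho$, and we assume no regularity. The price is a second frequency.

The time-harmonic direct problem is
\begin{equation}\label{direct}
\begin{array}{rll}
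\mathbf E^su-z\rho u&=0&\quad\mbox{in }\Omega,\\
u&=f&\quad\mbox{in }\Omega_e,
\end{array}
\end{equation}
where $z=\omega^2$ is the squared frequency. The static case is $z=0$. If $z$ is not a Dirichlet eigenvalue, \eqref{direct} has a unique solution $u_f$, and the Dirichlet-to-Neumann (DN) map is $\Lambda_zf=\mathbf E^su_f|_{\Omega_e}$. Displacements are prescribed in a non-empty open set $W_1\subset\Omega_e$ and forces are measured in a non-empty open set $W_2\subset\Omega_e$. These sets may be small and disjoint. The inverse problem is the following.

\medskip
\textbf{Q:} \emph{Do the data $\Lambda_zf|_{W_2}$, $f\in C_c^\infty(W_1)$, for finitely many values of $z$ determine a general anisotropic tensor $C$ and the density $\rho$ in $\Omega$?}
\medskip

\begin{Def}\label{def-data}
Two media, with DN maps $\Lambda^1_z$ and $\Lambda_z^2$, have the same two-frequency data if there are $z_1\neq z_2$, either both real or complex conjugate, which are not Dirichlet eigenvalues of either medium and satisfy
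$$\Lambda^1_{z_k}f|_{W_2}=\Lambda^2_{z_k}f|_{W_2}\qquad\mbox{for all }f\in C_c^\infty(W_1),\quad k=1,2.$$
\end{Def}

For example, one may use the static data and one vibration frequency. Since $\Lambda_{\bar z}f=\overline{\Lambda_z\bar f}$, the conjugate case needs only one experiment. It describes a single frequency in a body with a known damping rate $\alpha>0$, for which $z=\omega^2+i\alpha\omega$.

\begin{The}\label{main}
Let $(C_1,\rho_1)$ and $(C_2,\rho_2)$ be bounded, measurable and uniformly positive. Assume that the operators \eqref{operator} satisfy (A1)--(A3) with the same $C_0$, and that the two media have the same two-frequency data.
\begin{enumerate}[(a)]
\item Then $C_1/\rho_1=C_2/\rho_2$ almost everywhere in $\Omega$.
\item Assume also that $2s(n-2)<n$ and $C_1=C_2$ outside $\Omega$. If either $W_1\cap W_2\ne\emptyset$, or $C_1=C_2=C_0$ on some non-empty open subset of $\Omega$, then $C_1=C_2$ and $\rho_1=\rho_2$ almost everywhere in $\Omega$.
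\end{enumerate}
\end{The}

Assumptions (A1)--(A3) are given in Section \ref{sec-operator}. They say that the operator is elliptic, that $C$ equals a constant tensor $C_0$ on $W_1\cup W_2$, and that $\rho$ is bounded above and below. Ellipticity is automatic for isotropic tensors. It also holds whenever the ratio of the largest to the smallest eigenvalue of $C(x)$ is at most $33$ at each point, whatever the contrast between different points.

In part (a) the material outside $\Omega\cup W_1\cup W_2$ may be unknown. If the density is known, part (a) already gives $C$ in every dimension. Part (a) fails for one real frequency, even for continuous isotropic media (Proposition \ref{sharp}). The inequality in part (b) holds for all $s$ if $n\le4$, and for all $n$ if $s\le1/2$.

The product $C^{1/2}(x):C^{1/2}(y)$ is only one way to assign a stiffness to the bond between $x$ and $y$. Our proof allows any measurable two-point tensor $\CC(x,y)$, provided that $\CC(x,y)=M(y)$ does not depend on $x$ for $x\in W_1\cup W_2$. We call $M$ the \emph{coupling tensor}. Theorem \ref{main} is a special case of the following result.

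\begin{The}\label{general}
Let $(\CC_1,\rho_1)$ and $(\CC_2,\rho_2)$ satisfy (A1)--(A3) with the same $C_0$, and assume that they have the same two-frequency data.
\begin{enumerate}[(a)]
\item Then $\rho_1^{-1/2}M_1=\rho_2^{-1/2}M_2$ almost everywhere in $\Omega$.
\item Assume also that $2s(n-2)<n$ and $M_1=M_2$ outside $\Omega$. If either $W_1\cap W_2\ne\emptyset$, or the media have a common reference set inside $\Omega$ (Definition \ref{def-reference}), then $M_1=M_2$ and $\rho_1=\rho_2$ almost everywhere in $\Omega$.
\end{enumerate}
\end{The}

This covers, for instance, the arithmetic and the harmonic mean of $C(x)$ and $C(y)$. For these laws $M$ determines $C$, and ellipticity holds for every bounded and uniformly positive $C$.

We now explain the difficulty and the proof. An exterior displacement acts on the body as a force $P\varphi$, where $\varphi$ is a Riesz potential of $f$ and $P$ is a second order elliptic system in non-divergence form with coefficients built from $M$. Unique continuation for the fractional Laplacian makes $\varphi$ essentially arbitrary. The usual Runge approximation argument would now need the range of $P$ to be dense. This is a uniqueness statement for the adjoint of a fully anisotropic elliptic system with measurable coefficients, and we do not know whether it holds.

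We therefore work with whatever can be approximated. Two frequencies give the $L^2$ products of interior solutions. A variational formula then gives the norm $\|\rho^{-1/2}P\varphi\|_{L^2(\Omega)}$, up to a compact error and up to the projection on the space $\ZZ$ of fields that cannot be approximated. The main step is to show, by counting eigenvalues, that $\ZZ$ accounts for only $o(\tau^n)$ of the $O(\tau^n)$ modes of wave number at most $\tau$. Rapidly oscillating plane waves are then asymptotically orthogonal to $\ZZ$ on average. Testing with them yields the square of the symbol of $\rho^{-1/2}P$. This symbol is a positive matrix, so it is determined by its square.

We do not settle whether static data alone determine every anisotropic tensor in \eqref{operator}. We do prove this, under the same alternative as in Theorem \ref{main}(b), for the operator of order $2+2s$ that serves as the physical motivation in \cite{CdHS} (Theorem \ref{gradient}).

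\subsection{Motivation and connection to the literature}

Crystals, rocks and composites are anisotropic, and their stiffness jumps across grain boundaries. In classical elasticity both features are serious obstacles. Global uniqueness for smooth isotropic media in three dimensions was obtained only recently \cite{OAI1,DD}. For anisotropic media there are results on piecewise homogeneous tensors \cite{CHN} and on boundary determination \cite{ISSW}. Unique continuation is not available for rough anisotropic elasticity; see the discussion in \cite{KSS}. For bounded measurable coefficients, uniqueness fails already for the scalar conductivity equation in three dimensions \cite{OAI2}.

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU}. Covi treated the fractional conductivity equation by a Liouville reduction \cite{C20}, and later an anisotropic scalar version up to a gauge \cite{C22}. Uhlmann and Zimmermann \cite{UZ} recovered bounded measurable scalar conductivities when $W_1=W_2$. For the system \eqref{operator} we know of no uniqueness theorem in the literature beyond that of \cite{CdHS}.

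The closest work on anisotropic systems is by Fu and Li \cite{FL}, who build on \cite{Li}. They recover a bounded measurable anisotropic tensor in three dimensions from static data for a different operator, namely $A_C+\kappa(-\Delta)^{s/2}A_C(-\Delta)^{s/2}$ with $A_C$ the classical elasticity operator. Two different fractional powers occur in their exterior equation. An entanglement principle separates them and leads to Runge approximation. For \eqref{operator} only one power occurs, so this mechanism is absent.

Several of our tools are borrowed. Two frequencies were used to separate acoustic coefficients by Nachman \cite{Na}. Computing products of interior solutions from divided differences of the data is the basis of the Loewner framework for reduced order models \cite{BDMMZ}. Computing projections on reachable states from such products is familiar from the boundary control method \cite{Be}. In part (b) and in Theorem \ref{gradient} we apply unique continuation to a difference of coefficients, as in \cite{UZ}, and part (b) ends with an estimate of Cordes type \cite{Co}. Proposition \ref{sharp} adapts a non-uniqueness mechanism from optical tomography \cite{AL,Z}. The new ingredient is the asymptotic approximation property of Section \ref{sec-proof}.

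\subsection{Organization of the rest of the article}
Section \ref{sec-prel} collects facts on tensors and Riesz potentials. Section \ref{sec-operator} introduces the class of operators, and Section \ref{sec-dn} the DN map. In Section \ref{sec-sources} exterior data are converted into interior sources. Section \ref{sec-identity} proves the two-frequency identity. Section \ref{sec-proof} contains the approximation property, the proofs of Theorems \ref{main} and \ref{general}, and the counterexample for one frequency. Section \ref{sec-gradient} treats fractional gradient elasticity.

\section{Preliminaries}\label{sec-prel}

Coefficients are real and displacement fields take values in $\mathbb C^n$. The $L^2$ product $\ip\cdot\cdot$ is linear in its first argument, and $\|\cdot\|$ is the $L^2$ norm. Repeated indices are summed.

\subsection{Tensors}
By a \emph{tensor} we mean a self-adjoint linear map $M$ on the real symmetric $n\times n$ matrices, so that $M_{ijlm}=M_{jilm}=M_{lmij}$. Products, square roots, eigenvalues and positivity refer to this map. We associate to $M$ the symmetric matrices
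$$M[\xi]_{il}=M_{ijlm}\xi_j\xi_m,\qquad (N_M)_{il}=M_{ijlj},\qquad p_M(\xi)=|\xi|^2N_M+2s\,M[\xi].$$
A family of tensors is \emph{uniformly elliptic} if $M[\xi]\ge c|\xi|^2Id$ with a fixed $c>0$. In that case also $p_M(\xi)\ge c|\xi|^2Id$. Uniformly positive tensors are uniformly elliptic.

\begin{Lem}\label{injective}
The linear maps $M\mapsto M[\cdot]$ and $M\mapsto p_M$ are injective.
\end{Lem}

\begin{proof}
The polynomial $M[\xi]$ determines $\Gamma_{il,jm}=\frac12(M_{ijlm}+M_{imlj})$, and the symmetries give $M_{ijlm}=\Gamma_{il,jm}+\Gamma_{im,jl}-\Gamma_{ij,lm}$. The mean of $p_M$ over the unit sphere is $(1+2s/n)N_M$. Thus $p_M$ determines $N_M$, and then $M[\cdot]$.
\end{proof}

\subsection{Fractional Sobolev spaces}
For $r>0$ let $\widetilde H^r(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^r(\R^n)$. Its elements vanish almost everywhere outside $\Omega$, and it embeds compactly in $L^2(\Omega)$. We write $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$. By the fractional Poincar\'e inequality,
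\begin{equation}\label{norms}
\|v\|_{H^s}^2\asymp\int|\xi|^{2s}|\hat v|^2\,d\xi\asymp\iint\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad v\in\widetilde H^s(\Omega).
\end{equation}

\subsection{The fractional Laplacian and the Riesz potential}
We use the following unique continuation property (UCP).

\begin{The}[{\cite[Theorem 1.2]{GSU}}]\label{ucp}
Let $u\in H^r(\R^n)$ for some $r\in\R$. If $u$ and $(-\Delta)^su$ both vanish in a non-empty open set, then $u=0$.
\end{The}

Set $\gamma=n+2s-2\in(0,n)$ and
$$k(\eta)=\frac{|\eta|^{-\gamma}}{2s\gamma(\gamma+2)},\qquad I\mu=k*\mu$$
for compactly supported distributions $\mu$. The Fourier transform of $k$ is a positive multiple of $|\xi|^{2s-2}$, so $-\Delta I$ is a positive multiple of $(-\Delta)^s$. Direct differentiation gives
\begin{equation}\label{kernel}
(\delta_{jm}\Delta+2s\,\partial_j\partial_m)k(\eta)=\frac{\eta_j\eta_m}{|\eta|^{n+2s+2}},\qquad\eta\ne0.
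\end{equation}

\begin{Lem}[Density of Riesz potentials]\label{riesz}\leavevmode
\begin{enumerate}[(i)]
\item If $\mu$ is a compactly supported distribution and $\mu=I\mu=0$ in a non-empty open set, then $\mu=0$.
\item Let $W\subset\Omega_e$ be open and non-empty, $m\in\mathbb N$ and $\varphi\in C^\infty(\R^n)$. There are $f_k\in C_c^\infty(W)$ such that $\partial^\alpha If_k\to\partial^\alpha\varphi$ in $L^2(\Omega)$ for all $|\alpha|\le m$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), apply $\Delta$ to $I\mu$ and use Theorem \ref{ucp}. For (ii), let $F_\alpha\in L^2(\Omega)$ satisfy $\sum_{|\alpha|\le m}\ip{F_\alpha}{\partial^\alpha If}=0$ for all $f\in C_c^\infty(W)$. Extend the $F_\alpha$ by zero and put $\mu=\sum(-\partial)^\alpha F_\alpha$. Then $\mu=I\mu=0$ in $W$, so $\mu=0$. Therefore $\sum\ip{F_\alpha}{\partial^\alpha\varphi}=0$, and the claim follows from the Hahn--Banach theorem.
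\end{proof}

\section{The anisotropic fractional elasticity operator}\label{sec-operator}

For a tensor-valued function $\CC$ on $\R^{2n}$ we define $\mathbf E^s:H^s(\R^n)\to H^{-s}(\R^n)$ by the Hermitian form
\begin{equation}\label{form}
B(u,v)=\frac12\iint\frac{\CC(x,y)[x-y]\,(u(x)-u(y))\cdot\overline{(v(x)-v(y))}}{|x-y|^{n+2s+2}}\,dx\,dy.
\end{equation}
Fix a constant tensor $C_0$. A \emph{medium} is a pair $(\CC,\rho)$ such that
\begin{enumerate}[label=(A\arabic*)]
\item $\CC$ is bounded, measurable and uniformly elliptic, and $\CC(x,y)=\CC(y,x)$,
\item there is a tensor field $M$ on $\R^n$, equal to $C_0$ on $W_1\cup W_2$, such that $\CC(x,y)=M(y)$ for almost all $x\in W_1\cup W_2$ and $y\in\R^n$, and
\item $\rho\in L^\infty(\Omega)$ is bounded below by a positive constant.
\end{enumerate}
The coupling tensor $M$ is then bounded, measurable and uniformly elliptic.

\begin{Def}\label{def-reference}
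A non-empty open set $U$ is a reference set if $M=C_0$ on $U$ and $\CC(x,y)=M(y)$ for almost all $x\in U$, $y\in\R^n$.
\end{Def}

The two-point gradient $\nabla^su(x,y)$ is a constant multiple of $(u(y)-u(x))\otimes(x-y)\,|x-y|^{-n/2-s-1}$, and is thus unchanged when $x$ and $y$ are exchanged. Hence, up to a positive normalizing constant which we omit, the operator \eqref{operator} is given by \eqref{form} with
\begin{equation}\label{law}
\CC(x,y)=\tfrac12\big(C^{1/2}(x)C^{1/2}(y)+C^{1/2}(y)C^{1/2}(x)\big).
\end{equation}
For this law every non-empty open set on which $C=C_0$ is a reference set, and
\begin{equation}\label{coupling}
M=\tfrac12\big(C_0^{1/2}C^{1/2}+C^{1/2}C_0^{1/2}\big).
\end{equation}
Ellipticity of \eqref{law} means that each bond has positive energy. It is the inequality used in \cite[Section 3]{CdHS} to prove coercivity in the isotropic case.

\begin{Lem}[Ellipticity of the square root law]
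Let $C$ be bounded, measurable and uniformly positive. Then \eqref{law} satisfies (A1) if the values of $C$ commute, or if the ratio of the extreme eigenvalues of $C(x)$ is everywhere at most a constant $\kappa<17+12\sqrt2$.
\end{Lem}

\begin{proof}
Commuting tensors can be diagonalized simultaneously, which settles the first case. In the second case, let $e\ne0$ be a symmetric matrix. By the Kantorovich inequality the angle between $e$ and $C^{1/2}(x)e$ is at most $\theta$, where $\cos\theta=2\kappa^{1/4}/(1+\kappa^{1/2})>1/\sqrt2$. Therefore
$$\CC(x,y)e:e=C^{1/2}(x)e:C^{1/2}(y)e\ge\cos(2\theta)\,|C^{1/2}(x)e|\,|C^{1/2}(y)e|\gtrsim|e|^2.\qedhere$$
\end{proof}

Let $P$ be the differential operator with symbol $p(x,\xi)=p_{M(x)}(\xi)$, that is,
$$(P\varphi)_i=-M_{ijlm}(x)\,(\delta_{jm}\Delta+2s\,\partial_j\partial_m)\varphi_l.$$
On a reference set we define the locally bounded symmetric matrix field
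\begin{equation}\label{Q}
Q(x)=\int_{\R^n}\frac{(M(y)-C_0)[x-y]}{|x-y|^{n+2s+2}}\,dy.
\end{equation}
We write $B_0$ and $P_0$ for the form and the operator of the constant tensor $C_0$.

\begin{Lem}[Reduction lemma]\label{reduction}
If $U$ is a reference set and $u\in C_c^\infty(U)$, then
$$B(u,v)=\ip{PIu+Qu}{v}\qquad\mbox{for all }v\in H^s(\R^n).$$
\end{Lem}

\begin{proof}
\textbf{Step 1.} For the constant tensor we have $B_0(u,v)=\ip{L_0u}v$, where
$$L_0u(x)=\frac12\int\frac{C_0[\eta]\,\big(2u(x)-u(x+\eta)-u(x-\eta)\big)}{|\eta|^{n+2s+2}}\,d\eta.$$
Both $L_0$ and $P_0I$ are convolutions with even distributions that are homogeneous of degree $-n-2s$. By \eqref{kernel} these distributions agree away from the origin. Their difference is a combination of derivatives of even order of the Dirac mass. It vanishes by homogeneity, since $2s$ is not an even integer. Thus $B_0(u,v)=\ip{P_0Iu}v$.

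\textbf{Step 2.} We have $\CC=C_0$ on $U\times U$, and $u(x)-u(y)=0$ if $x,y\notin U$. By symmetry in $x$ and $y$,
$$B(u,v)-B_0(u,v)=\int_U\int_{\R^n\setminus U}\frac{(M(y)-C_0)[x-y]\,u(x)\cdot\overline{(v(x)-v(y))}}{|x-y|^{n+2s+2}}\,dy\,dx.$$
The integral converges absolutely because $u$ has compact support in $U$. The term with $v(x)$ equals $\ip{Qu}v$. By \eqref{kernel}, the term with $v(y)$ equals $\ip{(P-P_0)Iu}v$.
\end{proof}

\section{Well-posedness and the DN map}\label{sec-dn}

By (A1) and \eqref{norms}, $B(v,v)\asymp\|v\|_{H^s}^2$ on $\widetilde H^s(\Omega)$. Hence
$$b(h)=B(\rho^{-1/2}h,\rho^{-1/2}h),\qquad h\in\rho^{1/2}\widetilde H^s(\Omega),$$
is a closed, densely defined, positive quadratic form in $L^2(\Omega)$. The associated self-adjoint operator $\LL$ is strictly positive and has compact resolvent. Its eigenvalues are the \emph{Dirichlet eigenvalues} of the medium. If $z$ is not one of them, then
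$$G_z=\rho^{-1/2}(\LL-z)^{-1}\rho^{-1/2}$$
is compact on $L^2(\Omega)$ and $G_z^*=G_{\bar z}$. For $F\in L^2(\Omega)$, the field $G_zF$ is the unique element of $\widetilde H^s(\Omega)$ with
$$B(G_zF,v)-z\ip{\rho G_zF}v=\ip Fv\qquad\mbox{for all }v\in\widetilde H^s(\Omega).$$

A weak solution of \eqref{direct} is a field $u\in f+\widetilde H^s(\Omega)$ such that $B(u,v)=z\ip{\rho u}v_{L^2(\Omega)}$ for all $v\in\widetilde H^s(\Omega)$. The DN map is defined by $\ip{\Lambda_zf}g=B(u_f,g)$ for $g\in C_c^\infty(\Omega_e)$. We also set
\begin{equation}\label{a}
\fa_z(\varphi,\psi)=\ip{G_zP\varphi}{P\psi}_{L^2(\Omega)},\qquad\varphi,\psi\in C^\infty(\R^n).
\end{equation}
Here and below, functions are restricted to $\Omega$ when operators on $L^2(\Omega)$ act on them.

\begin{Pro}[Well-posedness and DN map]\label{dn}
Assume that $z$ is not a Dirichlet eigenvalue, and let $f\in C_c^\infty(W_1)$, $g\in C_c^\infty(W_2)$. Problem \eqref{direct} has the unique weak solution $u_f=f-G_zPIf$, and
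\begin{equation}\label{dn-formula}
\ip{\Lambda_zf}g=B_0(f,g)+\ip{Qf}g-\fa_z(If,Ig).
\end{equation}
\end{Pro}

\begin{proof}
By Lemma \ref{reduction}, $B(f,v)=\ip{PIf}v$ and $B(v,g)=\ip v{PIg}$ for all $v\in\widetilde H^s(\Omega)$. The first identity gives the formula for $u_f$, and the second gives $B(u_f,g)=B(f,g)-\fa_z(If,Ig)$. Since $P=P_0$ on $W_2$, the same lemma gives $B(f,g)=B_0(f,g)+\ip{Qf}g$.
\end{proof}

\section{The reduction to interior sources}\label{sec-sources}

From now on we consider two media with the same two-frequency data. An index $1$ or $2$ distinguishes their associated objects. Statements without this index hold for each medium.

\begin{Pro}[Interior sources]\label{sources}
For $z\in\{z_1,z_2\}$ we have $\fa^1_z=\fa^2_z$ on $C^\infty(\R^n)\times C^\infty(\R^n)$.
\end{Pro}

\begin{proof}
Choose disjoint balls $W_1'\subset W_1$ and $W_2'\subset W_2$. For $f\in C_c^\infty(W_1')$ and $g\in C_c^\infty(W_2')$ the term $\ip{Qf}g$ in \eqref{dn-formula} vanishes, so $\fa^1_z(If,Ig)=\fa^2_z(If,Ig)$. Both forms are continuous with respect to the $L^2(\Omega)$ norms of the second derivatives of their arguments. The claim follows from Lemma \ref{riesz}(ii), whose approximating sequences do not depend on the medium.
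\end{proof}

The next lemma is needed only for part (b) of the main theorems.

\begin{Lem}[Recovery of $Q$]\label{recover-Q}
We have $Q_1=Q_2$ on $W_1\cap W_2$, and on every common reference set $U\subset\Omega$.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{dn-formula} and Proposition \ref{sources}. For the second, let $u\in C_c^\infty(U)$, $z\in\{z_1,z_2\}$ and $q_z=Q-z\rho\,Id$. Lemma \ref{reduction} shows that $G_zPIu=u-G_zq_zu$, and likewise for $\bar z$. Since $P=P_0$ on $U$,
\begin{align*}
\fa_z(Iu,Iu)&=\ip u{PIu}-\ip{q_zu}{G_{\bar z}PIu}\\
&=B_0(u,u)-\ip{q_zu}u+\ip{q_zu}{G_{\bar z}q_{\bar z}u}.
\end{align*}
Take $u=e^{i\lambda x_1}\chi$ with $\chi\in C_c^\infty(U)$. As $\lambda\to\infty$, the field $q_{\bar z}u$ tends weakly to zero. The last term therefore tends to zero, because $G_{\bar z}$ is compact. By Proposition \ref{sources}, $\ip{q_z\chi}\chi$ is the same for both media. Hence $Q_1-z\rho_1Id=Q_2-z\rho_2Id$ on $U$ for two different values of $z$, and $Q_1=Q_2$ follows.
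\end{proof}

\section{The two-frequency identity}\label{sec-identity}

Let $V=\rho^{-1/2}P:C^\infty(\R^n)\to L^2(\Omega)$, so that $\fa_z(\varphi,\psi)=\ip{(\LL-z)^{-1}V\varphi}{V\psi}$. By the resolvent identity,
\begin{equation}\label{mass}
\mathfrak m(\psi):=\frac{\fa_{z_1}(\psi,\psi)-\fa_{z_2}(\psi,\psi)}{z_1-z_2}=\ip{(\LL-z_1)^{-1}(\LL-z_2)^{-1}V\psi}{V\psi}.
\end{equation}
The operator on the right is positive except on finitely many eigenfunctions, which we now remove. Fix $t_0\ge0$ such that $(t-z_1)(t-z_2)>0$ for every eigenvalue $t>t_0$ of $\LL_1$ or $\LL_2$. Let $F=1_{[0,t_0]}(\LL)$, a projection of finite rank, and let
$$\DD=\{\psi\in C^\infty(\R^n):F_1V_1\psi=F_2V_2\psi=0\}.$$
This subspace has finite codimension in $C^\infty(\R^n)$ and is common to both media. For eigenvalues $t>t_0$ put
$$\sigma(t)=\big((t-z_1)(t-z_2)\big)^{-1/2},\qquad j(t)=\frac1{(t-z_1)\sigma(t)},$$
and put $\sigma(t)=j(t)=0$ for $t\le t_0$. Define $S=\sigma(\LL)$ and $J=j(\LL)$. Both $t\sigma(t)$ and $j(t)$ tend to $1$ as $t\to\infty$. Thus $J-Id$ is compact, and there is $c_0\ge1$ such that
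\begin{equation}\label{sigma}
c_0^{-1}\le t\sigma(t)\le c_0\qquad\mbox{for all eigenvalues }t>t_0.
\end{equation}
Finally, consider the closed subspaces of $L^2(\Omega)$
$$\KK=(V\DD)^\perp,\qquad\ZZ=(SV\DD)^\perp=\{h:Sh\in\KK\}.$$
We write $\Pi_{\mathcal Y}$ for the orthogonal projection on a closed subspace $\mathcal Y$.

\begin{Lem}[Two-frequency identity]\label{identity}
For every $\varphi\in C^\infty(\R^n)$,
\begin{equation}\label{E}
\mathcal E(\varphi):=\sup_{\psi\in\DD}\big(2\operatorname{Re}\fa_{z_1}(\varphi,\psi)-\mathfrak m(\psi)\big)=\|JV\varphi\|^2-\|\Pi_\ZZ JV\varphi\|^2.
\end{equation}
Moreover, $\mathcal E_1(\varphi)=\mathcal E_2(\varphi)$.
\end{Lem}

\begin{proof}
Let $\psi\in\DD$. Since $FV\psi=0$, we have $\fa_{z_1}(\varphi,\psi)=\ip{JV\varphi}{SV\psi}$ and $\mathfrak m(\psi)=\|SV\psi\|^2$. The expression in the supremum is therefore $\|JV\varphi\|^2-\|JV\varphi-SV\psi\|^2$, which proves \eqref{E}. The last claim follows from Proposition \ref{sources}.
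\end{proof}

\section{Asymptotic Runge approximation and proof of the main theorems}\label{sec-proof}

We have no reason to expect $\KK$ or $\ZZ$ to be finite dimensional. We show that the last term in \eqref{E} is nevertheless negligible for oscillating $\varphi$. The smallness of $\KK$ comes from the ellipticity of $P$. It cannot be transferred to $\ZZ$ by a symbol calculus, because $\LL$ has an arbitrary measurable kernel. We transfer it by counting dimensions.

\begin{Lem}[Plane waves and $\KK$]\label{plane-K}
For all $a\in L^2(\Omega)$ and $\xi\in\R^n\setminus\{0\}$,
$$\lim_{\lambda\to\infty}\|\Pi_\KK(e^{i\lambda x\cdot\xi}a)\|=0.$$
\end{Lem}

\begin{proof}
The space $\KK_0=(VC^\infty(\R^n))^\perp$ has finite codimension in $\KK$, and $e^{i\lambda x\cdot\xi}a$ tends weakly to zero. It is thus enough to prove the claim for $\KK_0$. For $\chi\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{wkb}
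V(\lambda^{-2}e^{i\lambda x\cdot\xi}\chi)=e^{i\lambda x\cdot\xi}\rho^{-1/2}p(x,\xi)\chi+O(\lambda^{-1})\qquad\mbox{in }L^2(\Omega),
\end{equation}
uniformly for bounded $\xi$. No coefficient is differentiated here, since $P$ is in non-divergence form. The left hand side is orthogonal to $\KK_0$, so the claim holds for $a=\rho^{-1/2}p(\cdot,\xi)\chi$. These fields are dense in $L^2(\Omega)$, because the matrix $\rho^{-1/2}p(\cdot,\xi)$ and its inverse are bounded.
\end{proof}

For a closed subspace $\mathcal Y\subset L^2(\Omega)$ and $\tau>0$, let $\nu_{\mathcal Y}(\tau)$ be the supremum of the dimensions of the subspaces of $\mathcal Y\cap\rho^{1/2}\widetilde H^s(\Omega)$ on which $b(h)\le\tau^{2s}\|h\|^2$.

\begin{Lem}[Counting lemma]\label{counting}
We have $\nu_{L^2(\Omega)}(\tau)\lesssim\tau^n$, and $\nu_\KK(\tau)=o(\tau^n)$ as $\tau\to\infty$.
\end{Lem}

\begin{proof}
Let $\|h\|=1$, $b(h)\le\tau^{2s}$ and $u=\rho^{-1/2}h$. By (A1), (A3) and \eqref{norms}, we have $\int|\hat u|^2\gtrsim1$ and $\int|\xi|^{2s}|\hat u|^2\lesssim\tau^{2s}$. Hence there is $R>0$, independent of $h$ and $\tau$, such that
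$$1\lesssim\int_{|\xi|\le R\tau}|\hat u(\xi)|^2\,d\xi=\sum_{l=1}^n\int_{|\xi|\le R\tau}\big|\ip h{e^{ix\cdot\xi}\rho^{-1/2}e_l}\big|^2\,d\xi,$$
where $e_1,\dots,e_n$ is the standard basis. Sum this over a finite orthonormal system of such fields in $\mathcal Y$, use Bessel's inequality and rescale $\xi$. This gives
$$\nu_{\mathcal Y}(\tau)\lesssim\tau^n\sum_{l=1}^n\int_{|\xi|\le R}\|\Pi_{\mathcal Y}(e^{i\tau x\cdot\xi}\rho^{-1/2}e_l)\|^2\,d\xi.$$
The integrand is uniformly bounded, which proves the first claim. The second follows from Lemma \ref{plane-K} and dominated convergence.
\end{proof}

Let $E_\tau=1_{[0,\tau^{2s}]}(\LL)$. By Lemma \ref{counting}, its rank is $O(\tau^n)$.

\begin{Lem}[$\ZZ$ has density zero]\label{density}
As $\tau\to\infty$, the Hilbert--Schmidt norm satisfies $\|\Pi_\ZZ E_\tau\|_{HS}^2=o(\tau^n)$.
\end{Lem}

\begin{proof}
The quantity to be estimated is the trace of $\Pi_\ZZ E_\tau\Pi_\ZZ$. This operator has rank $O(\tau^n)$ and eigenvalues in $[0,1]$. Fix $\delta\in(0,1)$, and let $\mathcal S\subset\ZZ$ be the span of its eigenvectors with eigenvalue at least $\delta^2$. Then
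\begin{equation}\label{trace}
\|\Pi_\ZZ E_\tau\|_{HS}^2\le\dim\mathcal S+\delta^2\operatorname{rank}E_\tau,
\end{equation}
and $\|E_\tau h\|\ge\delta\|h\|$ for all $h\in\mathcal S$.

Let $h\in\mathcal S\cap\ker F$. The field $Sh$ lies in $\KK$ and in the domain of $\LL$. By \eqref{sigma},
$$\|Sh\|\ge\|SE_\tau h\|\ge c_0^{-1}\tau^{-2s}\|E_\tau h\|\ge c_0^{-1}\delta\,\tau^{-2s}\|h\|.$$
In particular $S$ is injective on $\mathcal S\cap\ker F$. Using \eqref{sigma} again,
$$b(Sh)=\ip{\LL Sh}{Sh}\le c_0\|h\|\,\|Sh\|\le c_0^2\delta^{-1}\tau^{2s}\|Sh\|^2.$$
Thus $S(\mathcal S\cap\ker F)$ is one of the subspaces in the definition of $\nu_\KK$, and
$$\dim\mathcal S\le\operatorname{rank}F+\nu_\KK\big((c_0^2/\delta)^{1/(2s)}\tau\big)=o(\tau^n)$$
for fixed $\delta$, by Lemma \ref{counting}. Divide \eqref{trace} by $\tau^n$, let $\tau\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{Pro}[Asymptotic Runge approximation]\label{runge}
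For every $a\in L^2(\Omega)$ and every ball $\Xi\subset\R^n$,
$$\lim_{\lambda\to\infty}\int_\Xi\|\Pi_\ZZ(e^{i\lambda x\cdot\xi}a)\|^2\,d\xi=0.$$
\end{Pro}

\begin{proof}
By density we may take $a=\rho^{1/2}\chi$ with $\chi\in C_c^\infty(\Omega)$. Put $h_\xi=e^{i\lambda x\cdot\xi}a$. For $\lambda\ge1$ and $\xi\in\Xi$ we have $b(h_\xi)\lesssim\|e^{i\lambda x\cdot\xi}\chi\|_{H^s}^2\lesssim\lambda^{2s}$. Hence, for every $T>0$,
\begin{equation}\label{tail}
\|(Id-E_{T\lambda})h_\xi\|^2\le(T\lambda)^{-2s}b(h_\xi)\lesssim T^{-2s}.
\end{equation}
By Plancherel's theorem, $\int_{\R^n}|\ip{h_\xi}g|^2\,d\xi\le(2\pi/\lambda)^n\|a\|_{L^\infty}^2\|g\|^2$ for all $g\in L^2(\Omega)$. Apply this to $g=E_{T\lambda}\Pi_\ZZ g_i$, where $(g_i)$ is an orthonormal basis of $L^2(\Omega)$, and sum over $i$. We obtain
$$\int_{\R^n}\|\Pi_\ZZ E_{T\lambda}h_\xi\|^2\,d\xi\le(2\pi/\lambda)^n\|a\|_{L^\infty}^2\|\Pi_\ZZ E_{T\lambda}\|_{HS}^2.$$
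For fixed $T$ this tends to zero by Lemma \ref{density}. Together with \eqref{tail}, it shows that the upper limit of the integral in the statement is $O(T^{-2s})$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Step 1.} Let $\chi\in C_c^\infty(\Omega)$ and $\varphi_{\lambda,\xi}=\lambda^{-2}e^{i\lambda x\cdot\xi}\chi$. By \eqref{wkb} and the compactness of $J-Id$,
$$JV\varphi_{\lambda,\xi}-e^{i\lambda x\cdot\xi}\rho^{-1/2}p(x,\xi)\chi\to0\qquad\mbox{in }L^2(\Omega)$$
for each $\xi\ne0$. The difference is uniformly bounded for $\lambda\ge1$ and $\xi$ in a ball $\Xi$. The amplitude $\rho^{-1/2}p(x,\xi)\chi$ is a polynomial in $\xi$ with coefficients in $L^2(\Omega)$, and Proposition \ref{runge} applies to each coefficient. Integrating \eqref{E} over $\Xi$, we conclude that
\begin{equation}\label{formula}
\lim_{\lambda\to\infty}\int_\Xi\mathcal E(\varphi_{\lambda,\xi})\,d\xi=\int_\Xi\int_\Omega\frac{|p(x,\xi)\chi(x)|^2}{\rho(x)}\,dx\,d\xi.
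\end{equation}
The left hand side is the same for both media. Since $\Xi$ and $\chi$ are arbitrary and $p$ is a polynomial in $\xi$, for almost every $x\in\Omega$ we have
$$\rho_1(x)^{-1}p_1(x,\xi)^2=\rho_2(x)^{-1}p_2(x,\xi)^2\qquad\mbox{for all }\xi\in\R^n.$$
The matrices $p_1,p_2$ are positive for $\xi\neq0$, and positive square roots are unique. Thus $\rho_1^{-1/2}p_1=\rho_2^{-1/2}p_2$, and Lemma \ref{injective} gives part (a).

\textbf{Step 2.} Assume the hypotheses of (b), and put $D=M_2-M_1$. This tensor field vanishes outside $\Omega$. By Lemma \ref{recover-Q}, there is a non-empty open set $U$ on which $D=0$ and $Q_1=Q_2$. Consider the compactly supported distributions
$$\mu_{il}=(\delta_{jm}\Delta+2s\,\partial_j\partial_m)D_{ijlm}.$$
They vanish in $U$, and $I\mu=Q_2-Q_1=0$ in $U$ by \eqref{kernel} and \eqref{Q}. Lemma \ref{riesz}(i) gives $\mu=0$. Since $D_{ijim}=(N_D)_{jm}$, taking the trace yields
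\begin{equation}\label{doublediv}
\Delta\tr N_D+2s\,\partial_j\partial_m(N_D)_{jm}=0\qquad\mbox{in }\R^n.
\end{equation}

\textbf{Step 3.} By part (a), $D=(r-1)M_1$, where $r=(\rho_2/\rho_1)^{1/2}$ in $\Omega$ and $r=1$ elsewhere. Write
$$N_D=g\Big(\frac{Id}n+Y\Big),\qquad g=(r-1)\tr N_{M_1}\in L^2(\R^n),\qquad Y=\frac{N_{M_1}}{\tr N_{M_1}}-\frac{Id}n.$$
The matrix $Y$ is trace-free. Since $N_{M_1}$ is positive, its Frobenius norm satisfies $|N_{M_1}|\le\tr N_{M_1}$, so $|Y|^2\le1-1/n$. The Fourier transform of \eqref{doublediv} reads
$$\Big(1+\frac{2s}n\Big)\hat g=-2s\Big(\frac{\xi\otimes\xi}{|\xi|^2}-\frac{Id}n\Big):\widehat{gY}.$$
The matrix in brackets on the right has squared norm $1-1/n$. By Plancherel's theorem,
$$\Big(1+\frac{2s}n\Big)\|g\|\le2s\Big(1-\frac1n\Big)\|g\|.$$
As $2s(n-2)<n$, this forces $g=0$. Hence $r=1$, which means $\rho_1=\rho_2$ and $M_1=M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
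By \eqref{coupling}, $\rho^{-1/2}M$ is the image of $(C/\rho)^{1/2}$ under the linear map $X\mapsto\frac12(C_0^{1/2}X+XC_0^{1/2})$. In an eigenbasis of $C_0$ this map multiplies each entry of $X$ by a positive number, so it is injective. Both parts now follow from Theorem \ref{general}.
\end{proof}

\begin{Rem}
Suppose that $z_1,z_2$ are conjugate, or that no Dirichlet eigenvalue lies between them. Then one can take $t_0=0$ and $\DD=C^\infty(\R^n)$. In this case $\mathcal E$ is expressed through the data alone, by \eqref{dn-formula}, Lemma \ref{riesz}(ii), \eqref{mass} and \eqref{E}. Thus \eqref{formula} is a reconstruction formula for $\rho^{-1/2}M$.
\end{Rem}

Static data do not involve $\rho$, so they cannot determine $C/\rho$. The next result shows that no other single real frequency suffices for Theorem \ref{main}(a).

\begin{Pro}[One frequency is not enough]\label{sharp}
Let $\Omega$ be the unit ball, let $W_1,W_2$ be disjoint, and let $C_0$ be positive and isotropic. Assume that $z\in\R\setminus\{0\}$ is not a Dirichlet eigenvalue of $(C_1,\rho_1)=(C_0,1)$. There is a continuous isotropic medium $(C_2,\rho_2)$ with $C_2=C_0$ outside $\Omega$ and $C_2/\rho_2\ne C_0$ in $\Omega$, such that $\Lambda^1_zf|_{W_2}=\Lambda^2_zf|_{W_2}$ for all $f\in C_c^\infty(W_1)$.
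\end{Pro}

\begin{proof}
Let $w=(1-|x|^2)_+^s$, $r=1+\delta w$ with $\delta>0$ small, and $C_2=r^2C_0$. Then $\CC_2(x,y)=r(x)r(y)C_0$.

Let $d$ be the distance to the unit sphere. Since $w\in C^s(\R^n)$ and $|\nabla w|\lesssim d^{s-1}$, we have
$$\int\frac{|w(x)-w(y)|^2}{|x-y|^{n+2s}}\,dy\lesssim1+\log_+\frac1{d(x)}.$$
The logarithm lies in every $L^q$ with $q<\infty$. By the Sobolev embedding, $w$, $r$ and $1/r$ are therefore multipliers on $H^s(\R^n)$, and $w\in H^s(\R^n)$. They are smooth in $\Omega$, so they also preserve $\widetilde H^s(\Omega)$.

By Getoor's formula \cite{Ge}, $(-\Delta)^sw$ is a positive constant in $\Omega$. The function $Iw$ is continuous and radial, so $Iw=\alpha-\beta|x|^2$ in $\Omega$ with $\beta>0$. As $N_{C_0}$ is a multiple of the identity, there is $\kappa>0$ such that $P_0I(we_i)=\kappa e_i$ in $\Omega$ for all $i$.

Write $[\phi]=\phi(x)-\phi(y)$. For real fields $u\in H^s(\R^n)$ and $v\in C_c^\infty(\R^n)$, the algebraic identity $r(x)r(y)[u_i][v_l]=[ru_i][rv_l]-[r][ru_iv_l]$ gives
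\begin{equation}\label{liouville}
B_2(u,v)=B_0(ru,rv)-\delta\sum_{i,l}B_0(we_i,\,ru_iv_l\,e_l).
\end{equation}
If $v\in C_c^\infty(\Omega)$, the sum equals $\kappa\int ru\cdot v$. Set $\rho_2=r^2-\delta\kappa r/z$, which is uniformly positive for small $\delta$ and differs from $r^2$. By \eqref{liouville}, $u$ solves \eqref{direct} for the second medium if and only if $ru$ solves it for the first, with the same exterior datum. In particular, $z$ is not a Dirichlet eigenvalue of the second medium. If $f\in C_c^\infty(W_1)$ and $v\in C_c^\infty(W_2)$, then $u_iv_l=0$, and \eqref{liouville} shows that the DN data agree.
\end{proof}

\section{Static data in fractional gradient elasticity}\label{sec-gradient}

The physical motivation in \cite[Section 1.1]{CdHS} is the fractional gradient model of Tarasov and Aifantis \cite{TA}. The variable coefficient version proposed in \cite{CdHS} is a combination of the classical elasticity operator and an operator $\mathbf E^{s+1}$, in which the two-point gradient acts on the components of the strain. Let $\eps u=\frac12(\nabla u+\nabla u^T)$. After normalization, the corresponding form is
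$$B^+(u,v)=\frac12\iint\frac{\CC(x,y)(\eps u(x)-\eps u(y)):\overline{(\eps v(x)-\eps v(y))}}{|x-y|^{n+2s}}\,dx\,dy+\beta\ip{C\eps u}{\eps v},$$
where $\CC$ is given by \eqref{law} and $\beta\ge0$ is fixed. We assume that $C$ is bounded and measurable, that $C$ and $\CC$ are uniformly positive, and that $C=C_0$ on $W_1\cup W_2$.

Since $|\widehat{\eps u}(\xi)|^2\ge\frac12|\xi|^2|\hat u(\xi)|^2$, the form $B^+$ is coercive on $\widetilde H^{1+s}(\Omega)$. For $f\in C_c^\infty(W_1)$ there is thus a unique $u_f\in f+\widetilde H^{1+s}(\Omega)$ that is $B^+$-orthogonal to $\widetilde H^{1+s}(\Omega)$. The static DN map is $\ip{\Lambda^+f}g=B^+(u_f,g)$. In this model the analogue of $Q$ is a full tensor rather than a matrix, and so no second frequency is needed.

\begin{The}\label{gradient}
Let $C_1,C_2$ be as above and agree outside a bounded set. Assume that either $W_1\cap W_2\ne\emptyset$, or $C_1=C_2=C_0$ on a non-empty open set $U\subset\Omega$. If $\Lambda_1^+f|_{W_2}=\Lambda_2^+f|_{W_2}$ for all $f\in C_c^\infty(W_1)$, then $C_1=C_2$ almost everywhere in $\R^n$.
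\end{The}

\begin{proof}
\textbf{Step 1.} Define
$$I^+u(x)=\beta u(x)+PV\!\int\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad Q^+(x)=\int\frac{M(y)-C_0}{|x-y|^{n+2s}}\,dy,$$
the latter for $x$ in a reference set. Splitting the double integral as in Lemma \ref{reduction}, we find
\begin{equation}\label{reduction-plus}
B^+(u,v)=\ip{M\eps I^+u+Q^+\eps u}{\eps v},\qquad v\in H^{1+s}(\R^n),
\end{equation}
for smooth $u$ with compact support in a reference set.

For a symmetric matrix field $H\in L^2(\Omega)$, let $\mathcal GH\in\widetilde H^{1+s}(\Omega)$ solve $B^+(\mathcal GH,v)=\ip H{\eps v}$ for all $v\in\widetilde H^{1+s}(\Omega)$. The operator $\mathcal G$ is compact, being the adjoint of the compact map $\eps:\widetilde H^{1+s}(\Omega)\to L^2(\Omega)$. Put $\fa^+(\varphi,\psi)=B^+(\mathcal GM\eps\varphi,\mathcal GM\eps\psi)$. By \eqref{reduction-plus}, $u_f=f-\mathcal GM\eps I^+f$ and
\begin{equation}\label{dn-plus}
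\ip{\Lambda^+f}g=B_0^+(f,g)+\ip{Q^+\eps f}{\eps g}-\fa^+(I^+f,I^+g),
\end{equation}
where $B_0^+$ is the form of the constant tensor $C_0$.

In $\Omega$, the field $I^+f$ is a fixed non-zero multiple of $\Delta If$. Every smooth field is the Laplacian of a smooth field near $\overline\Omega$. By Lemma \ref{riesz}(ii) with $m=3$, the fields $I^+f$ thus approximate any smooth field together with its gradient in $L^2(\Omega)$, even if $f$ is confined to a given exterior ball. As in Proposition \ref{sources}, we obtain $\fa_1^+=\fa_2^+$ on smooth fields.

\textbf{Step 2.} Let $u=\lambda^{-1}e^{i\lambda x\cdot\xi}\chi$, where $\xi\ne0$ and $\chi$ is smooth with compact support in a common reference set. As $\lambda\to\infty$, the strain $\eps u$ tends weakly to zero in $L^2$, and $\ip{Q^+\eps u}{\eps u}\to\ip{Q^+[\xi]\chi}\chi$.

If $W_1\cap W_2\ne\emptyset$, take $f=g=u$ in \eqref{dn-plus}. This gives $Q_1^+[\xi]=Q_2^+[\xi]$ on $W_1\cap W_2$. In the other case take $\chi\in C_c^\infty(U)$. By \eqref{reduction-plus}, $\mathcal GM\eps I^+u=u-\mathcal GQ^+\eps u$, and so
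$$\fa^+(I^+u,I^+u)=B_0^+(u,u)-\ip{Q^+\eps u}{\eps u}+B^+(\mathcal GQ^+\eps u,\mathcal GQ^+\eps u).$$
The last term tends to zero by compactness. Hence $Q_1^+[\xi]=Q_2^+[\xi]$ on $U$.

In both cases Lemma \ref{injective} shows that $Q_1^+=Q_2^+$ on a non-empty open set on which $M_1=M_2$. On that set $Q_1^+-Q_2^+$ is a non-zero multiple of $(-\Delta)^s(M_1-M_2)$. Since $M_1-M_2\in L^2(\R^n)$, Theorem \ref{ucp} gives $M_1=M_2$. Finally, $M$ determines $C$ through \eqref{coupling}.
\end{proof}

\end{document}
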